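# The Complete Linear Spectrum of Brane Annihilations during Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the curvature spectrum of warped brane inflation when a stack of $p_1$ branes annihilates while a stack of $p_2$ branes keeps rolling. We retain the fluctuations of the annihilating stack, the radiation and the metric. In the probe limit, and at leading order in slow roll for the surviving stack, the linear problem is solved for every ratio $p_1/p_2$. The spectrum has a step of relative height $p_1/p_2$, followed by oscillations that decay as $k^{-2}$ even for an instantaneous collision. The undamped ringing found previously comes from a matching condition that the field equations do not allow. The requirement $p_2\gtrsim2.5\times10^4\,p_1$ derived from it is replaced by $p_2\gtrsim10\,p_1$. For any number of stacks we bound the features in the vacuum part of the spectrum, without coarse graining.

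## I. Introduction

A string compactification can contain many mobile branes, and they need not all survive until inflation ends. Each annihilation turns part of the vacuum energy into radiation and marks the scales that are leaving the horizon at that time. The size of this mark decides which brane configurations are compatible with the CMB.

Battefeld, Battefeld, Firouzjahi and Khosravi [1] studied this question in a two-stack version of the KKLMMT model [2]. They assumed $p_1\ll p_2$ and dropped the perturbations of both the annihilating stack and the radiation. They obtained a ringing that does not decay with $k$, with amplitude

$$2\gamma^2\simeq2\frac{p_1}{p_2}\Big(1+\frac65\Delta N_e\Big)^{5/3},$$

where $\Delta N_e$ is the number of e-folds after the collision. Keeping it below ten percent on CMB scales requires $p_2\gtrsim2.5\times10^4p_1$.

The same matching was later applied numerically to many decaying fields [3], to test the coarse-grained description of staggered inflation [4]. In a DBI version, Firouzjahi and Khoeini-Moghaddam [5] instead took the mode function and its derivative to be continuous, and found damped oscillations. Both studies omit radiation perturbations. A fluctuating decay time was treated on super-horizon scales in [6]. Steps with oscillations are also known from cascade inflation [7] and from tensor spectra with a drop in the Hubble rate [8, 9]. To our knowledge, the coupled system of stacks, radiation and metric has not been solved.

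Here we solve it. In the probe limit the equations become triangular: the delay of the collision excites sound waves, and their gravitational field drives the surviving stack. The main results are the two-stack spectrum (19)–(23), its elementary form (24), (26) for $p_1\ll p_2$, the sharp bound (32), and the many-stack bound (36).

Several of our tools are known. The junction conditions are those of [10]. A massless field in a universe with radiation and vacuum energy obeys a solvable Lamé equation [11, 12], and the Newtonian potential in that universe was found in [13]. Our conserved quantity is an invariant of Ermakov–Lewis type [14].

Sec. II defines the model and Sec. III gives the background. Sec. IV derives and solves the perturbation equations. Sec. V contains the spectrum, its limits, the bounds and the extension to many stacks. Sec. VI concludes.

## II. Stacks of Branes in a Throat

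We take the model of [1] with $n$ stacks. Stack $I$ consists of $p_I$ D3-branes of tension $T_3$ at position $r_I$, in a throat of charge $N$ and radius $L$. Its canonical field is $\phi_I=\sqrt{p_IT_3}\,r_I$. The tip $r_0$ holds one antibrane for each mobile brane. Stack $I$ annihilates when $\phi_I$ reaches a fixed critical value. This happens in the order $I=1,\dots,n$, and the last event ends inflation.

When $\bar p$ antibranes are left, the potential is

$$V=3M_P^2\lambda\Big(1-\sum_I\frac{b_I}{\phi_I^4}\Big),\qquad \lambda=\frac{2\bar p\,T_3r_0^4}{3M_P^2L^4},\qquad b_I=\frac{p_I^3T_3^2r_0^4}{N},\tag{1}$$

where the sum runs over surviving stacks. Event $I$ lowers $\lambda$ by an amount $\Delta_I$. The forces and slow-roll parameters are

$$V_{,I}=3\lambda u_I,\quad u_I=\frac{4M_P^2b_I}{\phi_I^5},\quad \eta_I=\frac{du_I}{d\phi_I},\quad \epsilon_I=\frac{u_I^2}{2M_P^2}=\frac{2p_I}{5N}\Big(\frac{r_0}{r_I}\Big)^4|\eta_I|.\tag{2}$$

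Note that the force on each surviving stack drops in proportion to the vacuum energy.

We make three assumptions. Below, "exact" means exact in linear theory under these assumptions.

1. We take the probe limit $p_I/N\to0$ at fixed $\eta_I$ and $p_I/p_J$. The kinetic and Coulomb energies of the stacks then drop out of the Einstein equations.
2. We work at leading order in $\eta_n$, so that $u\equiv u_n$ is constant. The last stack annihilates many e-folds after the others. Slow roll is not assumed for the other stacks.
3. Each event is instantaneous. It produces a perfect radiation fluid that couples to the remaining branes only through gravity.

## III. Background

A prime denotes a derivative with respect to conformal time $\tau$, and $\mathcal H=a'/a=aH$. Between events,

$$a'^2=\lambda a^4+C,\qquad a''=2\lambda a^3,\qquad \mathcal H'=(2\Omega-1)\mathcal H^2,\qquad \Omega\equiv\frac{\lambda}{H^2}.\tag{3}$$

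The constant $C$ measures the radiation. It vanishes initially and grows by $a^4\Delta_I$ at event $I$, so $a$ and $a'$ are continuous. Inflation is uninterrupted if $\Omega\ge1/2$ throughout.

Writing $\phi_n'=-u\psi$, the equation of motion of the last stack is

$$(a^2\psi)'=3\lambda a^4.\tag{4}$$

Before the first event it follows the attractor $\psi=\mathcal H$. We continue the final inflationary stage, where $\lambda=\lambda_f$, to its future boundary $\tau_\infty$. There $\psi/\mathcal H\to1$.

For two stacks we put the collision at $\tau=0$ and choose units with $a=H=1$ at that time. We define

$$f=\frac{p_1}{p_1+p_2},\qquad s=1-f,\tag{5}$$

so that $\lambda$ falls from $1$ to $s$. For $\tau>0$,

$$a'^2=sa^4+f,\qquad \psi=\mathcal H-\frac{f\tau}{a^2},\qquad \tau_\infty=\int_1^\infty\frac{da}{\sqrt{sa^4+f}}.\tag{6}$$

In these units the wavenumber equals $x\equiv k/k_c$, where $k_c$ crosses the horizon at the collision.

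## IV. Perturbations

### A. Equations of motion

There is no anisotropic stress, so in Newtonian gauge

$$ds^2=a^2\left[-(1+2\Phi)d\tau^2+(1-2\Phi)d\mathbf x^2\right].$$

Stack $I$ reaches its critical value at $\tau_I+\delta\tau_I(\mathbf x)$, with $\delta\tau_I=-\delta\phi_I/\phi_I'$. The vacuum energy therefore has the perturbation

$$\delta\lambda=\sum_{I<n}\Delta_I\,\delta\tau_I\,\delta(\tau-\tau_I).\tag{7}$$

Radiation is traceless, so the trace of the Einstein equations sets the Ricci scalar equal to $12\lambda$. Linearizing this equation and the Klein–Gordon equations gives

$$\Phi''+4\mathcal H\Phi'+\Big(4\lambda a^2+\frac{k^2}{3}\Big)\Phi=-2a^2\delta\lambda,\tag{8}$$

$$\delta\phi_J''+2\mathcal H\delta\phi_J'+(k^2+3\lambda\eta_Ja^2)\delta\phi_J=4\phi_J'\Phi'-3a^2u_J(2\lambda\Phi+\delta\lambda).\tag{9}$$

The density and velocity of the radiation follow from $\Phi$ through the Einstein constraints. Before the first event these constraints give $\Phi=O(\epsilon_I)$, which vanishes in the probe limit.

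### B. Matching conditions

Integrating (8) and (9) across $\tau_I$ gives, for every surviving stack $J$,

$$[\Phi]=[\delta\phi_J]=0,\qquad[\Phi']=-2a^2\Delta_I\delta\tau_I,\qquad[\delta\phi_J']=-3a^2u_J\Delta_I\delta\tau_I.\tag{10}$$

These agree with the junction conditions of [10], namely $[\Phi]=0$ and $[\Phi'+\mathcal H\Phi+(\mathcal H^2-\mathcal H')\delta\tau_I]=0$. The last relation in (10) says that $\phi_J'$ is continuous on the displaced surface.

For two stacks, let $\zeta_1=\mathcal H\delta\phi_1/\phi_1'$ be the curvature perturbation of the collision surface. Then

$$\Phi(0)=0,\qquad\Phi'(0^+)=2f\zeta_1.$$

Here we depart from [1], which imposes $[Q_2/(1+w)]=0$ on $Q_2=\delta\phi_2+\phi_2'\Phi/\mathcal H$, with $w$ the equation of state parameter in the two slow-roll stages. That condition multiplies $Q_2$ by $1/(1+\gamma^2)$ at the collision, and it is the origin of the undamped ringing. By (10), $Q_2$ is continuous. Indeed $\phi_2$ obeys a wave equation with a bounded source and cannot jump.

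The curvature perturbation that is continuous is $\zeta_1$. Just after the collision it equals the comoving curvature perturbation of the radiation, and it places no condition on $Q_2$.

### C. Formal solution

Put $\chi=-\delta\phi_n/u$. Equation (9) becomes

$$(a^2\chi')'+k^2a^2\chi=a^2\left[4\psi\Phi'+3a^2(2\lambda\Phi+\delta\lambda)\right].\tag{11}$$

Inflation ends on a surface of constant $\phi_n$, whose curvature perturbation is $\Phi+\mathcal H\chi/\psi$. At late times $\Phi=O(1/a)$, so the observable quantity is $\mathcal R=\chi(\tau_\infty)$.

Let $G$ be the real solution of

$$(a^2G')'+k^2a^2G=0,\qquad G\to0,\quad a^2G'\to-1\quad\text{as }\tau\to\tau_\infty.\tag{12}$$

Green's identity gives

$$\mathcal R=\lim_{\tau\to-\infty}a^2(G\chi'-G'\chi)+\int^{\tau_\infty}a^2G\left[4\psi\Phi'+3a^2(2\lambda\Phi+\delta\lambda)\right]d\tau.\tag{13}$$

The first term is the vacuum fluctuation of $\phi_n$. The second is linear in the delays $\delta\tau_I$ with $I<n$. By (8) and (9), $\delta\tau_I$ depends only on the vacuum fluctuations of $\phi_1,\dots,\phi_I$. The two terms are therefore uncorrelated, and

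$$\mathcal P_{\mathcal R}=\mathcal P_{\rm vac}+\mathcal P_{\rm delay},\qquad\mathcal P_{\rm delay}\ge0.$$

To find $\mathcal P_{\rm vac}$, set $v=aG$ and define

$$E=k^2(v'^2+k^2v^2)+\lambda a^4(G'^2-k^2G^2).\tag{14}$$

Since $v''+k^2v=2\lambda a^2v$, the first term has derivative $4\lambda k^2a^4G(G'+\mathcal HG)$. By (12), the second has the opposite derivative when $\lambda$ is constant. Thus $E$ changes only through its explicit factor $\lambda$.

At late times $E=\lambda_f$. At early times only the first term of (14) survives, and we call its value $E_i$. The Wronskian of $v$ with the Bunch–Davies mode $e^{-ik\tau}/\sqrt{2k}$ has squared modulus $(v'^2+k^2v^2)/2k\to E_i/2k^3$. Hence, for any number of events,

$$\mathcal P_{\rm vac}=\frac{E_i}{4\pi^2u^2},\qquad E_i=\lambda_f+\sum_{I<n}\Delta_I\,a^4(G'^2-k^2G^2)\Big|_{\tau_I}.\tag{15}$$

### D. Mode functions after the collision

Suppose that $y'^2=\alpha y^4+\beta$ and $y''=2\alpha y^3$. For $F=\alpha y^2+\kappa^2$, direct substitution gives

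$$\tfrac12FF''-\tfrac14F'^2-(2\alpha y^2-\kappa^2)F^2=\kappa^2(\kappa^4+\alpha\beta)\equiv K^2.\tag{16}$$

This identity says that $\sqrt F\exp(\pm iK\int d\tau/F)$ solve $v''=(2\alpha y^2-\kappa^2)v$. It is the classical solution of the Lamé equation of index one (cf. [11–13]). We use it twice for two stacks.

With $(y,\alpha,\beta,\kappa)=(a,s,f,x)$ it gives, for $\tau\ge0$,

$$G=\frac{\sqrt{s(sa^2+x^2)}}{aK}\,\sin\Big(K\int_\tau^{\tau_\infty}\frac{d\tau}{sa^2+x^2}\Big),\qquad K=x\sqrt{x^4+sf}.\tag{17}$$

Next put $U=a^2\Phi/\zeta_1$ and $q=x/\sqrt3$. Equation (8) becomes $U''=(2\mathcal H^2-q^2)U$, with $U(0)=0$ and $U'(0)=2f$. From (6), $\mathcal H'^2=\mathcal H^4-4sf$ and $\mathcal H''=2\mathcal H^3$. Applying (16) with $(\mathcal H,1,-4sf,q)$ gives

$$U=\frac{2f}{\tilde K}\sqrt{(1+q^2)(\mathcal H^2+q^2)}\,\sin\Big(\tilde K\int_0^\tau\frac{d\tau}{\mathcal H^2+q^2}\Big),\qquad\tilde K^2=q^2(q^4-4sf).\tag{18}$$

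This expression is real for either sign of $\tilde K^2$.

## V. The Power Spectrum

For two stacks, (13) and (15) give

$$\boxed{\ \mathcal P_{\mathcal R}=\mathcal P_+\,\mathcal T(x)+\mathcal P_{\zeta_1}\,\mathcal S(x)^2\ }\qquad\mathcal P_+=\frac{\lambda_f}{4\pi^2u^2}.\tag{19}$$

Here $\mathcal P_+$ is the usual slow-roll spectrum of the second stage. The spectrum $\mathcal P_{\zeta_1}$ at the collision is fixed by the motion of the first stack alone.

By (15), $\mathcal T=1+(f/s)(G'^2-x^2G^2)$ at $\tau=0$. Let $\theta$ be the phase in (17) at that time. Then

$$G'^2-x^2G^2=\frac{s\left[(x^2\sin\theta+K\cos\theta)^2-x^2(s+x^2)^2\sin^2\theta\right]}{K^2(s+x^2)}.$$

Passing to double angles, with $\sigma=\sqrt{x^4+1/4}$, we obtain

$$\boxed{\ \mathcal T=1+f\,\frac{f-\frac12+\sigma\cos(2\theta-\theta_0)}{x^4+sf}\ }\tag{20}$$

where

$$\theta=\int_1^\infty\frac{K\,da}{(sa^2+x^2)\sqrt{sa^4+f}},\qquad e^{i\theta_0}=\frac{x^4+(s-\frac12)x^2+\frac s2+iK}{\sigma\,(s+x^2)}.\tag{21}$$

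The last fraction has unit modulus, as one sees by expanding the squares. Because $x^4+sf=(\sigma-\frac12+f)(\sigma+\frac12-f)$, the envelopes of (20) are

$$-\frac{f}{\sigma-\frac12+f}\le\mathcal T-1\le\frac{f}{\sigma+\frac12-f}.\tag{22}$$

The second transfer function follows from (13), with $\delta\lambda=-f\zeta_1\delta(\tau)$:

$$\boxed{\ \mathcal S=-3fG(0)+\int_0^{\tau_\infty}G\left[4\psi(U'-2\mathcal HU)+6sa^2U\right]d\tau\ }\tag{23}$$

The first term is due to the delayed drop of the force, and the integral to the gravitational field of the sound waves. Every function in it is given by (6), (17) and (18). The integrand is bounded and the interval is finite.

Both transfer functions become elementary at first order in $f$. At zeroth order, put $t=\tau-1\in(-1,0)$, so that $a=\psi=-1/t$. In terms of spherical Bessel functions, $G=j_1(x)/x$ and $G'=-j_0(x)$ at the collision. Hence

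$$\mathcal T=1+f\left[j_0(x)^2-j_1(x)^2\right]+O(f^2).\tag{24}$$

For $\mathcal S$ we set $\zeta_1=1$ and solve (11), which now reads

$$\chi''-\frac2t\chi'+3q^2\chi=-2U-4tU',\qquad U''=\Big(\frac2{t^2}-q^2\Big)U,$$

with $\chi=0$ and $\chi'=-3f$ at $t=-1$. Substitution shows that a particular solution is

$$\chi_p=-\Big(\frac1{q^2}+\frac1{q^4t^2}\Big)U-\Big(\frac{2t}{q^2}+\frac1{q^4t}\Big)U'.\tag{25}$$

The modes of $U$ are $U_1=(\cos qt+qt\sin qt)/t$ and $U_2=3(\sin qt-qt\cos qt)/(q^3t)$, with Wronskian $3$. As $t\to0$, (25) tends to $0$ for $U_1$ and to $-3/q^4$ for $U_2$. The initial data fix the coefficient of $U_2$ to be $-\frac23f(\cos q+q\sin q)$.

At $t=-1$, the homogeneous remainder $\chi_h=\chi-\chi_p$ has

$$\chi_h=-2f\,(2q^{-2}+q^{-4}),\qquad\chi_h'=f\,(6q^{-2}-3).$$

Green's identity gives its late-time value as $j_0\chi_h+j_1\chi_h'/x$. Adding the two parts, $\mathcal S=fS+O(f^2)$ with

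$$S(x)=\frac{18}{x^4}(\cos q+q\sin q)+\Big(\frac{18}{x^2}-3\Big)\frac{j_1(x)}x-\Big(\frac{12}{x^2}+\frac{18}{x^4}\Big)j_0(x).\tag{26}$$

The first term oscillates with the sound horizon and the others with the light horizon.

### A. Super-Hubble scales, $x\ll1$

At $x=0$, (20) gives $\mathcal T=1/s$. For $\mathcal S$ there is an explicit solution at every $f$, obtained from the background by a time shift and a dilatation as in [15]:

$$\frac{\Phi}{\zeta_1}=1-\mathcal H\xi,\qquad\frac{\chi}{\zeta_1}=\psi\xi-1,\qquad\xi=\frac1{a^2}\Big(1+\int_0^\tau a^2d\tau\Big).\tag{27}$$

Using $\xi'=1-2\mathcal H\xi$ and (4), one checks that (27) solves (8) and (11) at $k=0$. Its initial data are $\Phi=\chi=0$, $\Phi'=2f\zeta_1$ and $\chi'=-3f\zeta_1$, as (10) requires.

At late times $\psi\xi\to1$, so $\mathcal S(0)=0$. Both transfer functions are smooth in $x^2$, and therefore

$$\mathcal T=1+\frac{p_1}{p_2}+O(x^2),\qquad\mathcal S=O(x^2).\tag{28}$$

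As a check, the singular and constant terms in (26) cancel, leaving $S=4x^2/135+O(x^4)$.

Long modes thus keep the amplitude they had at horizon exit, and the first stack's fluctuation does not reach them. The spectrum steps down by the factor $p_2/(p_1+p_2)$ across $k_c$.

### B. Sub-Hubble scales, $x\gg1$

At fixed $f$, (21) gives $\theta=x\tau_\infty-\pi/2+O(1/x)$ and $\theta_0=O(1/x)$. To estimate the integral in (23), we use $\psi,\mathcal H=O(a)$ together with (17) and (18):

- For $a\le x$: $G=O(a^{-1}x^{-2})$, $U=O(x^{-1})$ and $U'=O(1)$.
- For $a\ge x$: $G=O(a^{-3})$, $U=O(ax^{-2})$ and $U'=O(a^2x^{-2})$.

The integrand is therefore uniformly $O(x^{-2})$. Away from $\tau_\infty$ its leading part oscillates with frequencies $x\pm q$, so the integral is $o(x^{-2})$ by the Riemann–Lebesgue lemma. Hence

$$\mathcal T=1-\frac{f\cos(2x\tau_\infty)}{x^2}+O(x^{-3}),\qquad\mathcal S=\frac{3f\sqrt s\,\cos(x\tau_\infty)}{x^2}+o(x^{-2}).\tag{29}$$

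Deep inside the horizon $\mathcal P_{\zeta_1}\propto x^2$, so both corrections in (19) decay as $x^{-2}$. No smoothing of the collision is needed to remove the ringing.

### C. The bound on the brane numbers

We first establish a property of $G$ that holds for any number of events. Let $z=-kG/G'$ and $x(\tau)=k/\mathcal H(\tau)$. By (3) and (12),

$$z'=2\mathcal Hz-k(1+z^2),\qquad x'=-(2\Omega-1)\mathcal Hx.\tag{30}$$

Suppose that $\Omega\ge\Omega_0\ge1/2$ at all later times, and put $x_*=\Omega_0+1/2$. We claim that

$$0<z\le x/x_*\qquad\text{whenever }x\le x_*.\tag{31}$$

Near $\tau_\infty$ this holds because $z\simeq x/3$. Now follow the solution backwards in time. It cannot reach $z=0$, since there $z'=-k<0$. At a point where $z=x/x_*<1$, (30) gives

$$(z-x/x_*)'=\mathcal Hz\left[2\Omega+1-x_*(1+z^2)\right]\ge\mathcal Hz\,x_*(1-z^2)>0.$$

So it cannot reach the upper boundary either, which proves (31).

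For two stacks with $f\le1/2$, take $\Omega_0=s$. If $x\le s+1/2$, then $\mathcal T-1=(f/s)G'^2(1-z^2)\ge0$. If $x>s+1/2$, then $\sigma>x^2$ gives $\sigma-\frac12+f>s^2+\frac34>s$, and (22) yields $\mathcal T-1>-f/s$. For $f>1/2$ the same lower bound follows from $\mathcal T>0$.

Finally, (22) gives $\mathcal T-1\le f/s$, and this value is attained as $x\to0$. For every ratio of brane numbers, therefore,

$$\boxed{\ \sup_x|\mathcal T-1|=\frac{p_1}{p_2}\ }\tag{32}$$

The right side does not contain $\Delta N_e$.

It remains to size the delay term. At the collision write $|\delta\phi_1|^2=H^2B(x)/2k^3$ and $\Gamma=(\dot r_1/\dot r_2)^2$, so that $\gamma^2=\Gamma p_1/p_2$. Then

$$\frac{\mathcal P_{\rm delay}}{\mathcal P_+}=\frac{B\,\mathcal S^2}{f\,\Gamma}\simeq f\,\frac{BS^2}{\Gamma}.\tag{33}$$

The slow-roll values are $B\simeq1+x^2$ and $\Gamma\simeq(1+6\Delta N_e/5)^{5/3}$. They give only orders of magnitude, because $|\eta_1|$ reaches unity at the collision. For $\Delta N_e=58$, as in [1], $\Gamma\simeq1.2\times10^3$. The product $BS^2$ peaks near $x\simeq4$, where $S\simeq0.17$, so (33) is of order $10^{-3}f$ or less. The hierarchy $\Gamma$ that enhanced the ringing in [1] in fact suppresses the first stack's contribution.

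A tolerance of ten percent, now applied to the whole feature including the step, thus requires

$$p_2\gtrsim10\,p_1.$$

This is weaker than the condition of [1] by a factor of $2500$. For the example $p_2=2.5\times10^4p_1$ plotted there, the largest deviation is $4\times10^{-5}$ rather than $0.1$.

### D. Many stacks

Allow any number of events, with arbitrary sizes and spacings, and assume only that $\Omega\ge1/2$ throughout. Let $x_I=k/\mathcal H(\tau_I)$ and $d_I=\ln(\lambda_I^-/\lambda_I^+)$, where $\lambda_I^\mp$ are the values before and after event $I$.

In terms of $z$, the invariant (14) is

$$E=a^4H^2G'^2\left[D+\Omega(1-z^2)\right],\qquad D=(x-z)^2+x^2z^2.$$

Only $\Omega$ changes during an event. Therefore

$$\ln\frac{E_i}{\lambda_f}=\sum_{I<n}\int_{\lambda_I^+}^{\lambda_I^-}\omega\,\frac{d\lambda}{\lambda},\qquad\omega=\frac{\Omega(1-z^2)}{D+\Omega(1-z^2)}.\tag{34}$$

*Modes inside the horizon, $x\ge1$.* For $m=-\frac12\pm\sigma$, the quadratic $D-m(1-z^2)$ in $z$ has zero discriminant and is non-negative. It follows that

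$$-\frac{\Omega}{\sigma+\frac12-\Omega}\le\omega\le\frac{\Omega}{\sigma-\frac12+\Omega}.$$

Since $\Omega\le1$, this gives $|\omega|\le(\sigma-\frac12)^{-1}\le(x^2+1)/x^4\le2/x^2$.

*Modes outside the horizon, $x<1$.* Equation (31) with $\Omega_0=1/2$ gives $0<z\le x$. The function $D$ is convex in $z$, with endpoint values $x^2$ and $x^4$, so $D\le x^2$. Also $\Omega(1-z^2)\ge(1-x^2)/2$. Hence $0\le1-\omega\le2x^2/(1+x^2)$.

Together,

$$|\omega|\le2x^{-2}\quad(x\ge1),\qquad|1-\omega|\le2x^2\quad(x<1).\tag{35}$$

Let $\lambda_k$ be the value of $\lambda$ when $k=\mathcal H$. The events with $x_I<1$ are those that occur later, so their $d_I$ sum to $\ln(\lambda_k/\lambda_f)$. Equations (15), (34) and (35) now give

$$\boxed{\ \Big|\ln\frac{\mathcal P_{\rm vac}(k)}{\lambda_k/4\pi^2u^2}\Big|\le2\sum_{I<n}d_I\min\left(x_I^2,\,x_I^{-2}\right)\ }\tag{36}$$

The vacuum spectrum therefore follows the vacuum energy at horizon crossing. The weight of an event falls exponentially with its distance in $\ln k$, so oscillations from distant events cannot accumulate. No cancellation between phases has been used.

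In the staggered limit, $\lambda$ decreases at a small rate $2\bar\epsilon$ per e-fold. The right side of (36) is then at most $4\bar\epsilon_{\max}$, to leading order in that rate, and

$$\mathcal P_{\rm vac}=\frac{H^2}{8\pi^2M_P^2\,\epsilon_n}\bigg|_{k=aH}\left[1+O(\bar\epsilon_{\max})\right].\tag{37}$$

Since $\mathcal P_{\rm delay}\ge0$, this is a lower bound on the full spectrum. The coarse-grained amplitude $H^2/(8\pi^2M_P^2\bar\epsilon)$, used for $\epsilon\ll\bar\epsilon$ in [3, 4], is smaller by the factor $\epsilon_n/\bar\epsilon$. It cannot be carried over to brane models with an isolated last stack.

Tensor modes obey the same homogeneous equation as $\chi$, so $\mathcal P_T=2E_i/(\pi^2M_P^2)$. The tensor-to-scalar ratio is therefore at most $16\epsilon_n$, rather than $16\bar\epsilon$.

The bound (36) does not cover the delay term, which is given exactly by (8), (9) and (13). At leading order in the fractions $f_I=\Delta_I/\lambda_I^-$, it equals $\sum_If_I^2S(x_I)^2\mathcal P_{\zeta_I}$, with $\zeta_I=-\mathcal H\delta\tau_I$.

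### E. Range of validity

The terms dropped from (8) and (9) vanish with $p_I/N$. These equations contain no inverse power of $\rho+p$, so the probe limit is regular even though $1+w$ jumps by a large factor. We have not computed corrections of order $\eta_n\sim10^{-2}$. As usual, the smooth slow-roll tilt is restored by evaluating $u$ at horizon crossing.

The results for $\mathcal P_{\rm vac}$ use only the background. They are unchanged if the radiation streams freely, although $\mathcal S$ and the tensor spectrum would then be modified. They also extend to annihilations of finite duration: for any decreasing $\lambda(\tau)$ we have $E'=\lambda'a^4(G'^2-k^2G^2)$, and the sums in (15) and (36) become integrals.

Like [1], we ignore moduli stabilization, noise from the decay itself, and direct rescattering of the decay products on the inflaton [16]. Each could add model-dependent contributions.

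## VI. Discussion and Conclusion

We have solved the linear perturbation problem for a brane annihilation during inflation, including the annihilating stack, the radiation and the metric. The vacuum fluctuation of the surviving stack passes through the event with the transfer function (20), whose largest deviation from unity is exactly $p_1/p_2$. The fluctuation of the collision time adds the uncorrelated term (23). It vanishes on super-horizon scales and is small when the stacks are well separated.

The signature of an annihilation is therefore a step at $k_c$ with a $k^{-2}$ oscillating tail. The height of the step measures the fraction of branes that disappeared. A single brane annihilating in the presence of ten others already meets the ten percent criterion, so the hierarchy of brane numbers required in [1], and the throat charge $N\gtrsim10^5$ that went with it, are unnecessary.

For many stacks, (36) controls the vacuum spectrum from isolated events to the continuum. A comparable non-perturbative bound on the delay term for many stacks, and the bispectrum generated by the displaced collision surface, remain open.

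## References

[1] D. Battefeld, T. Battefeld, H. Firouzjahi and N. Khosravi, *Brane annihilations during inflation*, arXiv:1004.1417.

[2] S. Kachru, R. Kallosh, A. Linde, J. Maldacena, L. McAllister and S. Trivedi, *Towards inflation in string theory*, hep-th/0308055.

[3] D. Battefeld, T. Battefeld, J. T. Giblin and E. K. Pease, *Observable signatures of inflaton decays*, arXiv:1012.1372.

[4] D. Battefeld, T. Battefeld and A.-C. Davis, *Staggered multi-field inflation*, arXiv:0806.1953.

[5] H. Firouzjahi and S. Khoeini-Moghaddam, *Fields annihilation and particles creation in DBI inflation*, arXiv:1011.4500.

[6] L. Wang and A. Mazumdar, *Cosmological perturbations from a spectator field during inflation*, arXiv:1302.2637.

[7] A. Ashoorioon and A. Krause, *Power spectrum and signatures for cascade inflation*, hep-th/0607001.

[8] S. Pi, M. Sasaki and Y.-l. Zhang, *Primordial tensor perturbation in double inflationary scenario with a break*, arXiv:1904.06304.

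[9] H. Tian and A. Tokareva, *Gravitational-wave echoes of a Hubble drop during inflation*, arXiv:2612.39412.

[10] N. Deruelle and V. F. Mukhanov, *On matching conditions for cosmological perturbations*, gr-qc/9503050.

[11] S. Sarangi, K. Schalm, G. Shiu and J. P. van der Schaar, *Exact spectrum of scalar field perturbations in a radiation deformed closed de Sitter universe*, hep-th/0611277.

[12] T. Sasaki and H. Suzuki, *Tracking pre-inflation era from density perturbation spectra*, arXiv:1810.06783.

[13] A. N. Lasenby, W. J. Handley, D. J. Bartlett and C. S. Negreanu, *Perturbations and the future conformal boundary*, arXiv:2104.02521.

[14] H. R. Lewis, Phys. Rev. Lett. **18**, 510 (1967).

[15] S. Weinberg, *Adiabatic modes in cosmology*, astro-ph/0302326.

[16] N. Barnaby, Z. Huang, L. Kofman and D. Pogosyan, *Cosmological fluctuations from infra-red cascading during inflation*, arXiv:0902.0615.
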